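\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{open}[thm]{Open Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\claim}[2]{\par\medskip\underline{Claim $#1$}: #2\par\medskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Small weight codewords of the code of points and hyperplanes beyond the Hermitian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

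\begin{document}
\maketitle

\begin{abstract}
The codewords of the code $\mc_{n-1}(n,q)$ of points and hyperplanes of $\pg(n,q)$, $q=p^h$, are known up to a weight of order $q^{n-1}\sqrt q$ if $h\geq2$, and of order $q^{n-1}$ if $h=1$. We describe what lies beyond these bounds. For every $\eta>0$ there is an $\varepsilon=\varepsilon(n,\eta)>0$ such that each codeword of weight at most $\varepsilon\min\{q^{n-\eta},q^n/p\}$ is a linear combination of components of generalised Hermitian varieties, whose total degree is about the weight divided by $q^{n-1}$. For bounded $h$, such components still cover the support when the weight is a small constant fraction of the length. For planes of prime order this gives all codewords of weight at most $\varepsilon p^2$. The main step is a classification of Frobenius nonclassical hypersurfaces of small degree, with arbitrary singularities. As an application, we obtain a criterion for these linear combinations to be minimal codewords.
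\end{abstract}

\section{Introduction}

Fix an integer $n\geq2$ and a prime power $q=p^h$, and write $\theta_{m,q}=(q^{m+1}-1)/(q-1)$. The code $\mc_{n-1}(n,q)$ is the $\FF_p$-space of functions on the points of $\pg(n,q)$ spanned by the characteristic functions of the hyperplanes. The \emph{support} $\supp(c)$ of a codeword $c$ consists of the points where $c$ is non-zero, its \emph{weight} $\wt(c)$ is the number of such points, and the remaining points are its \emph{holes}.

The minimum weight is $\theta_{n-1,q}$, and it is attained only by multiples of hyperplanes \cite{DGM}. Much work has gone into finding the next codewords. For $q$ not prime, the planar case was treated by Sz\H{o}nyi and Weiner \cite{SW}. Bartoli and Denaux \cite{BD} reached the weight $2^{2-n}q^{n-1}\sqrt q$, roughly, in every dimension, and Adriaensen and Denaux removed the exponential factor.

\begin{thm}[\cite{AD}]\label{Thm_AD}
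Let $q\geq32$ and $h\geq2$. Suppose that $c\in\mc_{n-1}(n,q)$ has weight at most $\lfloor\sqrt q-\frac32\rfloor\theta_{n-1,q}$ if $h>2$, and at most $\frac12(\sqrt q-7)\theta_{n-1,q}$ if $h=2$. Then $c$ is a linear combination of $\lceil\wt(c)/\theta_{n-1,q}\rceil$ hyperplanes.
\end{thm}

For square $q$ such a statement has to stop near $q^{n-1}\sqrt q$, because Hermitian varieties are codewords \cite{BBW,Key}. For prime $q$ it stops much earlier. Bagchi and, independently, De Boeck and Vandendriessche found a codeword of $\mc_1(2,p)$ of weight $3p-3$ that is supported on three concurrent lines without being a combination of them; see \cite{ASW}. Codewords of this kind, on any number of concurrent lines, are called \emph{odd}.

\begin{thm}[\cite{ASW}]\label{Thm_ASW}
Let $p\geq53$. A codeword of $\mc_1(2,p)$ of weight at most $5p-36$ is a linear combination of at most four lines, a linear combination of a line and an odd codeword on three lines, or an odd codeword on four lines.
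\end{thm}

In the plane, a covering of the support by few lines is known up to a weight of order $p\sqrt p$ \cite{SW}. In higher dimensions, the prime case is settled up to weight about $4p^{n-1}$ \cite{ADSW}.

Our aim is to find out which new codewords occur after these thresholds. The answer involves one family of hypersurfaces for each subfield of $\FF_q$.

\begin{df}
Let $q=s^m$. A \emph{Hermitian form of index $m$} is a non-zero polynomial
\[
T=\sum_{i_0,\dots,i_{m-1}}a_{i_0\dots i_{m-1}}\,x_{i_0}x_{i_1}^{s}\cdots x_{i_{m-1}}^{s^{m-1}}\in\FF_q[x_1,\dots,x_{n+1}]
\]
that maps $\FF_q^{n+1}$ into $\FF_s$. Its zero set is a \emph{generalised Hermitian variety}. A \emph{Hermitian component of index $m$} is a hypersurface $C:F=0$, where $F\in\FF_q[x_1,\dots,x_{n+1}]$ is absolutely irreducible and divides such a form exactly once. We write $f_C(P)\in\FF_p$ for the multiplicity of $C$ at the point $P$, reduced modulo $p$.
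\end{df}

Each $f_C$ is a codeword, and it is the characteristic function of $C$ if $F=T$ (Lemma \ref{Lm_Converse}). Index $1$ gives the hyperplanes, and index $2$ adds the Hermitian varieties of rank at least $3$. For an integer $M\geq2$, put
\[
\Delta_{M,q}:=q/p^{\lfloor h/M\rfloor}.
\]
Thus $\Delta_{M,q}\geq q^{1-1/M}$, and $\Delta_{M,q}=q$ if $h<M$. The following is our main result.

\begin{thm}\label{Thm_Main}
For all $n,M\geq2$ there is an $\varepsilon>0$ with the following property. Let $q$ be any prime power and let $c\in\mc_{n-1}(n,q)$ satisfy $0<\wt(c)\leq\varepsilon\Delta_{M,q}q^{n-1}$.
\begin{enumerate}
\item The support of $c$ is covered by distinct Hermitian components $C_1,\dots,C_t$ of index less than $M$, whose total degree $D$ satisfies
\[
D\leq 2\wt(c)/q^{n-1}\qquad\text{and}\qquad D(q-3D)q^{n-2}\leq\wt(c)\leq D\theta_{n-1,q}.
\]
\item If moreover $\wt(c)\leq q^n/(3p)$, which is automatic for $h\geq M$, then $c=\alpha_1f_{C_1}+\dots+\alpha_tf_{C_t}$ with $\alpha_1,\dots,\alpha_t\in\FF_p^*$.
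\end{enumerate}
\end{thm}

For $M=2$ and $h\geq2$ one recovers the description by hyperplanes, without the explicit constants of Theorem \ref{Thm_AD}. The case $M=3$ reads as follows.

\begin{crl}
For every $n\geq2$ there is an $\varepsilon>0$ such that the following holds for $c\in\mc_{n-1}(n,q)$, each time with hypersurfaces of total degree at most $2\wt(c)/q^{n-1}$.
\begin{enumerate}
\item If $h=1$ and $\wt(c)\leq\varepsilon q^n$, then $\supp(c)$ is covered by hyperplanes.
\item If $h=2$ and $\wt(c)\leq\varepsilon q^n$, then $\supp(c)$ is covered by hyperplanes and Hermitian varieties.
\item If $h\geq3$ and $\wt(c)\leq\varepsilon q^{n-1/3}$, then $c$ is a linear combination of hyperplanes and Hermitian varieties.
\end{enumerate}
\end{crl}

If $h<M$, the range of Theorem \ref{Thm_Main} is a constant fraction of the length. If $q=s^M$, it also has the right order of magnitude. Indeed, the Fermat hypersurface of degree $(q-1)/(s-1)$ is a Hermitian component of index $M$ with about $q^n/s$ points. Components of smaller index have smaller degree, so a union of them of total degree $O(q/s)$ contains only $O(q^n/s^2)$ of these points.

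The odd codewords show that the second part of the theorem needs an additional hypothesis. In planes of prime order they are the only obstruction, and the bound $5p-36$ of Theorem \ref{Thm_ASW} can be replaced by a quadratic one.

\begin{thm}\label{Thm_Prime}
There is an absolute constant $\varepsilon>0$ such that each $c\in\mc_1(2,p)$ with $\wt(c)\leq\varepsilon p^2$ has the following form, for some set $\mathcal L$ of at most $2\wt(c)/p$ lines:
\[
c=\sum_{\ell\in\mathcal L}\alpha_\ell f_\ell+\sum_{P}R_P\prod_{\ell\ni P,\ \ell\notin\mathcal L}\ell .
\]
Here $\alpha_\ell\in\FF_p$, lines are identified with linear forms, $P$ runs through the points lying on $m_P\geq3$ lines of $\mathcal L$, and $R_P$ is a form of degree $m_P-2$ over $\FF_p$.
\end{thm}

The term belonging to $P$ is a codeword supported on the lines of $\mathcal L$ through $P$.

A hypersurface $F=0$ over $\FF_q$ is \emph{Frobenius nonclassical} if $F$ divides $\sum_ix_i^q\,\partial F/\partial x_i$. In Section \ref{Sec_Codewords} we show that codewords of small weight live on such hypersurfaces. Theorem \ref{Thm_Main} then follows from the next result, which is proved in Sections \ref{Sec_Many} and \ref{Sec_Main}.

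\begin{thm}\label{Thm_FNC}
For all $n,M\geq2$ there is an $\varepsilon>0$ such that every absolutely irreducible Frobenius nonclassical hypersurface of $\pg(n,q)$ of degree at most $\varepsilon\Delta_{M,q}$ is a Hermitian component of index less than $M$.
\end{thm}

Frobenius nonclassical curves go back to St\"ohr and Voloch \cite{SV} and to Hefez and Voloch \cite{HV}. Borges and Homma \cite{BH} showed that the irreducible ones, other than lines, have degree at least $\sqrt q+1$, with equality only for the Hermitian curve. Asgarli, Duan and Lai \cite{ADL} obtained degree bounds and extremal characterisations for hypersurfaces. The curves $f(x)=g(y)$ all of whose components are Frobenius nonclassical were recently described by Borges and Reis \cite{BR}. Subfields play a similar role in Sziklai's recent work on the linearity of small blocking sets \cite{Sziklai}. We do not use these classifications. Our proof is by compactness, so it gives no explicit value of $\varepsilon$.

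In Section \ref{Sec_Minimal} we return to the minimal codewords studied in \cite{BD}.

\section{From codewords to hypersurfaces}\label{Sec_Codewords}

Let $\Bbbk$ be the algebraic closure of $\FF_q$. We work with polynomials in $x_1,\dots,x_N$, $N\geq2$, and take $N=n+1$ when dealing with $\pg(n,q)$. Put $\partial_i=\partial/\partial x_i$ and
\[
\delta:=\sum_{i=1}^N(x_i^q-x_i)\partial_i .
\]
This derivation commutes with affine changes of coordinates over $\FF_q$. By Euler's formula, a form $F$ is Frobenius nonclassical if and only if $F\mid\delta F$. We use three standard facts.
\begin{itemize}
\item[(F1)] The codewords of $\mc_{n-1}(n,q)$ are the $\FF_p$-valued functions given by a constant plus a form of degree $q-1$ over $\FF_q$ \cite{DGM}; see also \cite[Chapter 5]{AK}.
\item[(F2)] The multiplicities of a non-zero polynomial of degree $D$ at the points of $\FF_q^l$ add up to at most $Dq^{l-1}$ \cite{DKSS}.
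\item[(F3)] If a finite set is the zero set of polynomials of degree at most $q$, then an affine variety of pure dimension $k$ and degree $D$ contains at most $Dq^k$ of its points. (Cut with $k$ general linear combinations of the polynomials and apply B\'ezout's theorem.)
\end{itemize}

\begin{lm}\label{Lm_Converse}
If $0\neq F\in\FF_q[x]$ divides $\delta F$, then the value of $-\delta F/F$ at $P\in\FF_q^N$ is the multiplicity of $F$ at $P$, modulo $p$. Every Hermitian component $C$ is Frobenius nonclassical, and $f_C$ is a codeword. If $C$ is defined by the Hermitian form itself, then $f_C$ is its characteristic function.
\end{lm}
\begin{proof}
Move $P$ to the origin and let $F_\mu$ be the lowest homogeneous part of $F$. The part of degree $\mu$ of $\delta F$ is $-\mu F_\mu$, which gives the first statement.

For a Hermitian form $T$ we can write $T^s=\sum x_i^qT_i$, where each $T_i$ is an $s$-th power of degree at most $q-2$. The polynomials $\sum x_iT_i$ and $T$ have degree less than $q$ and agree on $\FF_q^N$, so they are equal. Hence $T_i=\partial_iT$ and $-\delta T/T=1-T^{s-1}$, which is the characteristic function of $T=0$. If $T=FH$ with $F$ irreducible and $F\nmid H$, then $F\mid\delta T$ gives $F\mid\delta F$. Now apply (F1) to $-\delta F/F$.
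\end{proof}

The next lemma is a rough analogue of the point counts in \cite{HV,BH}.

\begin{lm}\label{Lm_Count}
Let $E\in\FF_q[x]$ be squarefree of degree $D$, with $1\leq D<q/2$. After scaling and a linear change of coordinates over $\FF_q$, it is monic of degree $D$ in $x_N$ and coprime to $\partial_NE$. If also $E\mid\delta E$, then $E$ has at least $D(q-2D)q^{N-2}$ zeros in $\FF_q^N$ at which $\partial_NE\neq0$.
\end{lm}
\begin{proof}
We need a direction $v\in\FF_q^N$ at which the top-degree part of $E$ is non-zero, and along which no irreducible factor of $E$ has derivative zero. No such factor is a $p$-th power, so the bad directions lie on a hypersurface of degree at most $2D<q$. Hence $v$ exists.

For $a\in\FF_q^{N-1}$, let $g_a$ be the degree of the greatest common divisor of $E(a,x_N)$ and $\partial_NE(a,x_N)$. The resultant of $E$ and $\partial_NE$ with respect to $x_N$ is non-zero of degree at most $D^2$. It is the determinant of multiplication by $\partial_NE$ modulo $E$, a map of corank $g_a$ at $a$, so it has multiplicity at least $g_a$ there. By (F2), $\sum g_a\leq D^2q^{N-2}$. The polynomial $E(a,x_N)$ has at least $D-2g_a$ simple roots, and these lie in $\FF_q$ because it divides $(x_N^q-x_N)\partial_NE(a,x_N)$.
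\end{proof}

\begin{prop}\label{Prop_Locator}
Let $c\in\mc_{n-1}(n,q)$ with $0<\wt(c)<q^n/(6^NN!)$. There is a form $E_c=F_1\cdots F_t$ of degree $D\leq q/6$, vanishing on $\supp(c)$, with the following properties.
\begin{enumerate}
\item $E_c$ divides every form of degree at most $q-D$ that vanishes on $\supp(c)$.
\item The $F_j$ define distinct absolutely irreducible Frobenius nonclassical hypersurfaces over $\FF_q$.
\item $\frac12Dq^{n-1}\leq D(q-3D)q^{n-2}\leq\wt(c)\leq D\theta_{n-1,q}$.
\item If $(p+1)D\leq q$, then $c=-\sum_j\alpha_j\,\delta F_j/F_j$ with all $\alpha_j\in\FF_p^*$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G$ be the polynomial of $c$ given by (F1), and let $Z\subseteq\FF_q^N$ be the set where $G\neq0$. Then $|Z|\leq q\wt(c)<\binom{\lfloor q/6\rfloor+N}{N}$. So a non-zero polynomial $E$ of least degree vanishing on $Z$ has degree $D\leq q/6$. We may take $E$ over $\FF_q$. By minimality it is squarefree. Its absolutely irreducible factors $F_j$ are defined over $\FF_q$, since one of two conjugate factors could be omitted. As $EG$ vanishes on $\FF_q^N$,
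\begin{equation}\label{Eq_Key}
EG=\sum_iA_i(x_i^q-x_i),\qquad\deg A_i\leq D-1 .
\end{equation}
Again by minimality, no $F_j$ divides all the $A_i$. One may view \eqref{Eq_Key} as a version of the key equation for an error locator polynomial.

\claim1{$E$ divides every polynomial $E'$ of degree at most $q-D$ that vanishes on $Z$.}

Write $E'G=\sum A_i'(x_i^q-x_i)$ in the same way. The polynomials $B_i=E'A_i-EA_i'$ have degree less than $q$ and satisfy $\sum B_i(x_i^q-x_i)=0$. The terms of highest degree cannot cancel, so all $B_i$ are zero. Hence $E\mid E'A_i$ for all $i$, and the claim follows.

In particular, $E(\lambda x)$ is a multiple of $E$ for all $\lambda\in\FF_q^*$. As $D<q-1$, $E$ is homogeneous. We put $E_c=E$, and Property 1 holds.

\claim2{$A_i\partial_kE\equiv A_k\partial_iE\pmod E$ for all $i,k$, and $E\mid\delta E$.}

Differentiating \eqref{Eq_Key} shows that
\begin{equation}\label{Eq_Residue}
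A_i=-G\,\partial_iE\qquad\text{at each zero of $E$ in $\FF_q^N$.}
\end{equation}
So $A_i\partial_kE-A_k\partial_iE$ vanishes on $Z$, and Claim 1 applies. It follows that $A_k\delta E\equiv EG\,\partial_kE\equiv0\pmod E$ for all $k$. Thus $E\mid\delta E$, which gives Property 2.

\medskip
Choose coordinates as in Lemma \ref{Lm_Count}. By Claim 2, a common factor of $E$ and $A_N$ would divide every $A_i$. So they are coprime, and have at most $D^2q^{N-2}$ common zeros in $\FF_q^N$. Lemma \ref{Lm_Count} and \eqref{Eq_Residue} give $|Z|\geq D(q-3D)q^{N-2}$. This is the lower bound in Property 3, and the upper bound follows from (F2).

Finally, let $(p+1)D\leq q$. By \eqref{Eq_Residue}, the product $\prod_{\alpha\in\FF_p}(A_N+\alpha\partial_NE)$ vanishes on $Z$, so it is a multiple of $E$. Hence $F_j$ divides $A_N+\alpha_j\partial_NE$ for some $\alpha_j\in\FF_p^*$, and by Claim 2 it divides all $A_i+\alpha_j\partial_iE$. Therefore $A_i+\sum_j\alpha_j(E/F_j)\partial_iF_j$ is a multiple of $E$ of degree less than $D$, so it is zero. Substituting in \eqref{Eq_Key} gives Property 4.
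\end{proof}

\section{Hypersurfaces with many rational points}\label{Sec_Many}

A hypersurface of degree $d$ has at most $dq^{N-1}$ points in $\FF_q^N$. We prove that if an irreducible one of small degree has a positive proportion of this number, then its points satisfy an equation of bounded degree over a subfield.

We shall work with sequences of fields and polynomials, and suppress the index. Fix a non-principal ultrafilter on the indices. A statement is said to hold if it holds on a member of the ultrafilter. Limits, the symbols $O$ and $o$, and the word `bounded' are understood along it. Thus a sequence of positive numbers is bounded or tends to infinity, and a bounded sequence of integers may be treated as a constant.

\begin{df}
Let $F\in\FF_q[x_1,\dots,x_N]$ be absolutely irreducible of degree $d$, let $S$ be its set of zeros in $\FF_q^N$, and put $e:=d/q$. We call $F$ \emph{admissible} if, for some constants $N,M\geq2$ and $\gamma>0$,
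\[
e\,p^{\lfloor h/M\rfloor}=o(1)\qquad\text{and}\qquad|S|\geq\gamma eq^N .
\]
\end{df}

In this section $F$ is admissible, so $q\to\infty$ and $|S|\leq eq^N$. By Lemma \ref{Lm_Count} we may assume that $F$ is monic in $x_N$ and $\partial_NF\neq0$.

We will treat several Frobenius powers of the coordinates as independent variables. A \emph{layer} is a set $\{1,\dots,N\}\times\{i\}$ with $i\in\ZZ/h\ZZ$. A \emph{frame} is a subset $J$ of $\{1,\dots,N\}\times\ZZ/h\ZZ$ of bounded cardinality that contains a layer. A non-empty set $I\subseteq\ZZ/h\ZZ$ of bounded cardinality also stands for the union of its layers. To a frame we attach variables $X_v$, $v\in J$, and the map
\[
\iota_J:\FF_q^N\to\Aff^J:x\mapsto\big(x_a^{p^i}\big)_{(a,i)\in J}.
\]
For $v=(a,i)\in J$, let $g\geq1$ be least such that $v^+:=(a,i+g)\in J$, and call $r_v:=p^g$ the \emph{capacity} of $v$. Then $\prod r_v=q^N$, and the image of $\iota_J$ is the zero set of the polynomials $X_{v^+}-X_v^{r_v}$. The \emph{size} $\|f\|$ of $f\in\Bbbk[X_v:v\in J]$ is its weighted degree, where $X_v$ has weight $1/r_v$.

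For frames $J\subseteq J'$, a polynomial $f$ for $J'$ \emph{specialises} to a polynomial $f_{|J}$ for $J$: replace $X_{(a,i+j)}$ by $X_{(a,i)}^{p^j}$, where $(a,i)\in J$ and $j\geq0$ is least. The following properties are immediate.
\begin{itemize}
\item $f_{|J}\circ\iota_J=f\circ\iota_{J'}$ and $\|f_{|J}\|\leq\|f\|$.
\item If $f\neq0$ and $\|f\|<1$, then $f_{|J}\neq0$, because distinct monomials of $f$ remain distinct.
\item $\partial_v(f_{|J})=(\partial_vf)_{|J}$ for $v\in J$.
\end{itemize}

To pass from sizes to ordinary degrees, choose polynomials $\phi_v\in\Bbbk[t_v]$ of degree $q/r_v$ with non-zero derivative. After adding constants, their critical values avoid any given finite subset of $\Bbbk$. Let $f^*$ be obtained from $f$ by substituting $X_v=\phi_v(t_v)$. Then $\deg f^*=q\|f\|$. The map $\phi=(\phi_v)$ is finite, so coprime polynomials remain coprime.

\begin{lm}\label{Lm_Bezout}
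Two coprime polynomials $f,g$ have at most $\|f\|\,\|g\|\,q^N$ common zeros in the image of $\iota_J$.
\end{lm}
\begin{proof}
Let $L=|J|$, and let the critical values avoid $\FF_q$. Each point of the image has $q^{L-N}$ preimages under $\phi$, and the set of all preimages is defined by polynomials of degree $q$. By (F3), at most $q^2\|f\|\,\|g\|\,q^{L-2}$ of them satisfy $f^*=g^*=0$.
\end{proof}

The next lemma compares two estimates for a Hilbert function, in the spirit of \cite{CP,AV}. We need Chardin's bound \cite{Chardin}: a reduced projective variety over $\Bbbk$ of pure dimension $k$ and degree $D$ has Hilbert function at most $D\binom{\nu+k}{k}$ in each degree $\nu\geq1$.

\begin{lm}\label{Lm_Separation}
Let $f,g$ be coprime polynomials of size at most $\beta$ for a frame $J$. For an irreducible component $W$ of $f=g=0$, let $\mathfrak a_W$ be the ideal generated by the polynomials of size at most $4|J|\beta$ that vanish on $W$.
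\begin{enumerate}
\item $\mathfrak a_W$ generates the maximal ideal of the local ring of $\Aff^J$ along $W$.
\item If $W'$ is another component, then $\mathfrak a_W$ does not vanish on $W'$, or $\mathfrak a_{W'}$ does not vanish on $W$.
\end{enumerate}
\end{lm}
\begin{proof}
Put $L=|J|$, $D=\max\{\deg f^*,\deg g^*\}$ and $\nu=4LD$. Choose $\phi$ \'etale over the generic points of $W$ and $W'$. The ring $\Bbbk[t]$ is free over $\Bbbk[X]$, with basis the monomials $t^\alpha$ with $\alpha_v<q/r_v$. So the scheme $W^*=\phi^{-1}(W)$ is reduced of pure dimension $L-2$. A polynomial $\sum t^\alpha u_\alpha^*$ vanishes on $W^*$ only if every $u_\alpha$ vanishes on $W$, and its degree is at least that of every $u_\alpha^*$. Hence the polynomials of degree at most $\nu$ vanishing on $W^*$ lie in $\mathfrak a_W\Bbbk[t]$.

Pass to projective space, and let $A$ be the quotient of the homogeneous coordinate ring by all forms of degree at most $\nu$ vanishing on $W^*$. It is a quotient of the complete intersection defined by $f^*$ and $g^*$. So it is generated in degrees at most $2D$ as a module over a polynomial ring in $L-1$ general linear forms. Its rank $\rho$ is the sum of the degrees of its components of dimension $L-2$, counted with their lengths. Choosing $\rho$ independent generators, and using that $A$ agrees in degree $\nu$ with the coordinate ring of the closure of $W^*$, we get
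\[
\rho\binom{\nu-2D+L-2}{L-2}\leq\dim A_\nu\leq\deg W^*\binom{\nu+L-2}{L-2}.
\]
The quotient of the first binomial coefficient by the second is at least $(1-\frac1{2L})^{L-2}>\frac12$. Hence $\rho<2\deg W^*$.

If the scheme defined by $\mathfrak a_W$ had length at least $2$ along $W$, then $A$ would have length at least $2$ along every component of $W^*$, which is impossible. For the second statement we may assume that $\deg W'^*\geq\deg W^*$. If $\mathfrak a_W$ vanished on $W'$, then $\rho\geq\deg W^*+\deg W'^*$, which is again impossible.
\end{proof}

\begin{df}
A polynomial for a frame $J$ is a \emph{relation} if it vanishes on $\iota_J(S)$, and it is \emph{small} if its size is $o(1)$. The frame is \emph{good} if it has a non-zero relation of size $O(e)$.
\end{df}

The layer $\{i\}$ is good, with relation $F^{(p^i)}$, the polynomial obtained by raising the coefficients of $F$ to the power $p^i$. A subframe of a good frame is good, by specialisation.

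\begin{lm}\label{Lm_Dichotomy}
Let $J$ be a frame.
\begin{enumerate}
\item A small polynomial is a relation or vanishes at only $o(|S|)$ points of $\iota_J(S)$. In particular, if a product of two small polynomials is a relation, so is one of the factors.
\item If $J$ is good, then there is an irreducible relation $\Phi_J$ of size $O(e)$ that divides every small relation.
\item If $J$ is not good, then there are two coprime small relations.
\end{enumerate}
\end{lm}
\begin{proof}
Specialise a small polynomial to a layer $\{i\}$. The result is a multiple of $F^{(p^i)}$ or is coprime to it, so the first statement follows from Lemma \ref{Lm_Bezout}.

Let $f$ be a non-zero relation of least size $\beta$, and put $L=|J|$. There are at least $\eta^Lq^N$ monomials of degree at most $\eta r_v$ in each $X_v$. This exceeds $|S|$ for $\eta=2e^{1/L}$. So $f$ is small, and therefore irreducible. If $\beta=O(e)$, a small relation coprime to $f$ would give $|S|=o(eq^N)$ by Lemma \ref{Lm_Bezout}. This proves the second statement.

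Suppose that $\beta/e\to\infty$. For some $u$, the degree $k$ of $f$ in $X_u$ is at least $\beta r_u/L$. There are at least $(\beta/L)\eta^{L-1}q^N$ monomials of degree less than $k$ in $X_u$ and at most $\eta r_v$ in every other $X_v$. This exceeds $|S|$ for some $\eta=o(1)$. We obtain a small relation that is not a multiple of $f$.
\end{proof}

\begin{prop}\label{Prop_Union}
The union of two good frames with a common layer is good.
\end{prop}
\begin{proof}
We show that if $J$ is a frame, $u,v\notin J$ are distinct, and $J\cup\{u\}$ and $J\cup\{v\}$ are good, then $J'=J\cup\{u,v\}$ is good. By induction on their cardinality, all frames between the common layer and the union are then good.

Specialisation corresponds to a closed embedding $\Aff^{J\cup\{u\}}\to\Aff^{J'}$. Let $W$ be the image of the hypersurface $\Phi_{J\cup\{u\}}=0$, and define $W'$ in the same way from $J\cup\{v\}$. Both are irreducible of codimension $2$ and contain $\iota_{J'}(S)$. By Lemma \ref{Lm_Dichotomy}(2), every small relation for $J'$ vanishes on both.

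They are distinct. Indeed, the polynomial $X_u-X_w^{r_w}$, where $w^+=u$ in $J'$, vanishes on $W'$. Its specialisation to $J\cup\{u\}$ is irreducible of size $1$, so it is not a multiple of the small polynomial $\Phi_{J\cup\{u\}}$.

If $J'$ is not good, there are coprime small relations $f,g$, and $W$ and $W'$ are components of $f=g=0$. Lemma \ref{Lm_Separation}(2) gives a small polynomial vanishing on exactly one of them. But such a polynomial is a relation, so it vanishes on both. This is a contradiction.
\end{proof}

We now need one good frame with two layers. Let $C$ be the affine hypersurface $F=0$, let $\mk=\Bbbk(C)$, and regard $x=(x_1,\dots,x_N)$ as a point of $\mk^N$. Let $S_0$ consist of the points of $S$ with $\partial_NF\neq0$; it contains all but $o(|S|)$ points of $S$.

\begin{lm}\label{Lm_Order}
If a polynomial $R$ is not a multiple of $F$, and its restriction to $C$ vanishes to order at least $\mu$ at $|S|/2$ or more points of $S_0$, then $\mu\leq2\deg R/(\gamma q)$.
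\end{lm}
\begin{proof}
The resultant of $F$ and $R$ with respect to $x_N$ is non-zero of degree at most $d\deg R$. Over the completed local ring at $a\in\FF_q^{N-1}$, each point of $S_0$ above $a$ gives a factor $x_N-\xi$ of $F$, and hence a factor $R(x_1,\dots,x_{N-1},\xi)$ of the resultant. So (F2) gives $\mu|S|/2\leq d\deg R\cdot q^{N-2}$.
\end{proof}

Let $\partial^{[\alpha]}$ denote the Hasse derivatives of $\mk$ with respect to $x_1,\dots,x_{N-1}$. Recall that for a power $r$ of $p$, the monomials in $x_1,\dots,x_{N-1}$ with exponents less than $r$ form a basis of $\mk$ over its subfield $\mk^r$ of $r$-th powers. This subfield is the common kernel of the $\partial^{[\alpha]}$ with $0<|\alpha|<r$.

Call an element of $\FF_q(C)$ \emph{moderate} if it is a quotient of polynomials over $\FF_q$ of degree $O(d)$. Identifying sequences that agree along the ultrafilter, the moderate elements form a field $\mm$. Polynomials over $\mm$ have bounded degree. Implicit differentiation of $F(x)=0$ shows that $\partial^{[\alpha]}\mm\subseteq\mm$ for each fixed $\alpha$. We write $X=(X_1,\dots,X_N)$ and $x^q=(x_1^q,\dots,x_N^q)$.

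\begin{lm}\label{Lm_Powers}
\begin{enumerate}
\item Let $B\in\mm[X]$ be irreducible, with one coefficient equal to $1$, and suppose that $B(x^q)=0$. Then $B\in\mk^r[X]$ for a power $r\to\infty$ of $p$.
\item Let $r\to\infty$ be a power of $p$, and let $B,\Psi\in\mk^r[X]$ vanish at $x$. If $B$ is irreducible of bounded degree and $\deg\Psi=o(r)$, then $B\mid\Psi$.
\end{enumerate}
\end{lm}
\begin{proof}
The elements $y_i=x_i^q-x_i$, $i<N$, are algebraically independent over $\mm$. To see this, suppose that $\sum u_\alpha y^\alpha=0$, where the $u_\alpha$ are polynomials of degree $O(d)$ that are non-zero on $C$. The $y_i$ are local parameters at each point of $S_0$. So a coefficient $u_\alpha$ with $|\alpha|$ least vanishes on $S_0$, contrary to Lemma \ref{Lm_Bezout}.

It follows that $B$ generates the ideal of $x^q$ in $\mm[X]$. Fix $\alpha\neq0$ and apply $\partial^{[\alpha]}$ to the coefficients of $B$. The result vanishes at $x^q$, so it is a scalar multiple of $B$. It is zero, because one coefficient of $B$ is $1$. This proves the first statement.

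If $B\nmid\Psi$ in the second statement, eliminating $X_N$ gives a non-zero polynomial over $\mk^r$ of degree $o(r)$ that vanishes at $(x_1,\dots,x_{N-1})$. This is impossible.
\end{proof}

\begin{prop}\label{Prop_Pair}
If $d\to\infty$, then there is a power $r=p^a$ with $r\to\infty$ and $q/r\to\infty$ such that the frame $\{0,a\}$ is good.
\end{prop}
\begin{proof}
Say that $B\in\mk[X]$ has \emph{contact} at least $\mu$ if the power series $B\big(\sum_\alpha\partial^{[\alpha]}x\,t^\alpha\big)$ lies in $(t_1,\dots,t_{N-1})^\mu$. This amounts to $\binom{\mu+N-2}{N-1}$ linear conditions on $B$. Fix a constant $k$ so large that this number is less than $\binom{k+N}{N}$ for $\mu:=\lceil5k/\gamma\rceil$. Let $B\neq0$ have least degree among the polynomials of contact at least $\mu$. Then $\deg B\leq k$. The conditions have moderate coefficients, so we can take $B\in\mm[X]$.

\claim1{$B(x^q)=0$.}

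This is the argument of St\"ohr and Voloch \cite{SV}. After clearing denominators, $B=b(x,X)$, where $b$ is a polynomial over $\FF_q$ of degree $O(d)$. Near a point $P\in S_0$, parametrise $C$ by power series $x(u)$ over $\FF_q$, where $u_i=x_i-P_i$ for $i<N$. Then $b(x(u),x(u+t))\in(t)^\mu$. Substituting $t_i=u_i^q-u_i$ shows that $R=b(x,x^q)$ vanishes to order at least $\mu$ on $C$ at $P$. As $\deg R\leq2kq$, Lemma \ref{Lm_Order} forces $F\mid R$.

\claim2{after scaling, one coefficient of $B$ is $1$, and there is a largest power $r$ of $p$ with $B\in\mk^r[X]$. Moreover, $B$ is irreducible over $\mk^r$, $r\to\infty$ and $r=O(d)$.}

Let $B_0$ be an irreducible factor of $B$ over $\mm$ with $B_0(x^q)=0$ and with one coefficient $1$. Then $B_0(x)=0$, as otherwise $B/B_0$ would have contact at least $\mu$. Since $d\to\infty$, some coefficient $f/g$ of $B_0$ is not constant; here $f,g$ are polynomials over $\FF_q$ of degree $O(d)$. So there is a largest $r$ with $B_0\in\mk^r[X]$, and $r\to\infty$ by Lemma \ref{Lm_Powers}(1). Every polynomial over $\mk^r$ that vanishes at $x$ has contact at least $r$. By the minimality of $\deg B$, we may therefore take $B=B_0$, and it is irreducible over $\mk^r$. Finally, $f/g$ is an $r$-th power, so $f^qg-fg^q$ vanishes to order at least $r$ at the points of $S_0$ with $g\neq0$. It is non-zero on $C$, and Lemma \ref{Lm_Order} gives $r=O(d)$.

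\claim3{if $r=p^a$, then the frame $\{0,a\}$ is good.}

Write $X$ and $Y$ for the variables of the layers $0$ and $a$. Their capacities are $r$ and $q/r$. The field $\mk^r$ is the function field of the hypersurface $F^{(r)}(Y)=0$, with generic point $x^r$. So $B$ defines an irreducible variety $W$ of codimension $2$ in $\Aff^{2N}$, on which a polynomial $\Psi(X,Y)$ vanishes if and only if $B\mid\Psi(X,x^r)$. As $B(x)=0$, every such $\Psi$ is a relation. Conversely, a small relation $\Psi$ satisfies $\Psi(x,x^r)=0$, so it vanishes on $W$ by Lemma \ref{Lm_Powers}(2).

For a small relation $\Psi$, the polynomial $\Psi(Y^{q/r},Y)$ is a multiple of $F^{(r)}$. Hence $\nabla_Y\Psi$ is a multiple of $\nabla F^{(r)}$ at each point of $\iota_{\{0,a\}}(S)$. If $\Psi'$ is a second small relation, the $2\times2$ minors of $(\nabla_Y\Psi,\nabla_Y\Psi')$ are thus small relations, and they vanish on $W$.

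Suppose that the frame is not good. By Lemmas \ref{Lm_Dichotomy}(3) and \ref{Lm_Separation}(1), the small relations generate the maximal ideal along $W$. So the $Y$-gradients of all elements of this ideal are proportional on $W$. Apply this to $F^{(r)}(Y)$ and to $B$, with its coefficients written as rational functions of $Y$. We find that $\partial B$ vanishes on $W$ for every derivation $\partial$ of $\mk^r$, acting on the coefficients. Thus $B\mid\partial B$, and $\partial B=0$ because one coefficient is $1$. This means that $B\in\mk^{pr}[X]$, contrary to the choice of $r$.
\end{proof}

For a divisor $m$ of $h$, let $I_m$ be the subgroup of order $m$ of $\ZZ/h\ZZ$.

\begin{prop}\label{Prop_Subgroup}
If $d\to\infty$, then $I_m$ is good for some divisor $m$ of $h$ with $2\leq m<M$.
\end{prop}
\begin{proof}
Let $I\subseteq\ZZ/h\ZZ$ be good. Call a layer of $I$ \emph{active} if $\partial_v\Phi_I\neq0$ for some $v$ in it. Since $\Phi_I$ is not a $p$-th power, some layer is active. Call $I$ \emph{regular} if it is good and all its layers are active. Translates of regular sets are regular, as one sees by raising the coefficients of $\Phi_I$ to a power of $p$.

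Each capacity $p^g$ of a regular set satisfies $p^{-g}\leq\|\Phi_I\|=O(e)$. By admissibility, $g>h/M$. Hence regular sets have fewer than $M$ elements.

\claim1{there is a regular set with two elements.}

Start with $\Phi=\Phi_{\{0,a\}}$ from Proposition \ref{Prop_Pair}. Its degree is $O(er+eq/r)=o(d)$. So it involves both layers, because relations for a single layer of degree less than $d$ are zero. If a layer $i$ is not active, then $\Phi$ is a polynomial in the $p$-th powers of its variables, and its capacity exceeds $p$. Taking these powers as new variables replaces $i$ by $i+1$. It gives an irreducible relation that involves both layers and has no larger size. The degree in the moved layer drops, so this process ends with a regular set.

\claim2{if $I$ and $I'$ are regular and intersect, then $I''=I\cup I'$ is regular.}

By Proposition \ref{Prop_Union}, $I''$ is good. Write $(\Phi_{I''})_{|I}=H\Phi_I$. For $v$ in a layer of $I$ we get $\partial_v\Phi_{I''}=H\,\partial_v\Phi_I$ as functions on $S$. By Lemma \ref{Lm_Dichotomy}(2), a partial derivative of $\Phi_I$ or $\Phi_{I''}$ is a relation only if it is zero. So either no layer of $I$ is active for $I''$, or all are, according to whether or not $H$ is a relation. The same holds for $I'$. As some layer is active and $I\cap I'\neq\emptyset$, all layers are active.

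\medskip
Let $I\ni0$ be a regular set of largest cardinality. For $i\in I$, the set $I\cup(I-i)$ is regular, so $I-i\subseteq I$. Hence $I$ is a subgroup.
\end{proof}

\begin{thm}\label{Thm_Subfield}
Let $F$ be admissible. Then $q=s^m$ with $m<M$ and $s\to\infty$, and there is an irreducible polynomial $\Phi(X_0,\dots,X_{m-1})$ of bounded degree, in $m$ blocks of $N$ variables, such that
\begin{enumerate}
\item $\Phi(x,x^s,\dots,x^{s^{m-1}})$ is a multiple of $F$ and maps $\FF_q^N$ into $\FF_s$;
\item $\Phi$ divides every polynomial of bounded degree that vanishes at $(x,x^s,\dots,x^{s^{m-1}})$ for all $x\in S$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $q=s^m$ with $m$ bounded, and identify $\FF_q^N$ with $\FF_s^{Nm}$. The functions $x_a^{s^i}$, $0\leq i<m$, form a $\Bbbk$-basis of the $\FF_s$-linear maps $\FF_q^N\to\Bbbk$, and all capacities of $I_m$ equal $s$. So $I_m$ is good if and only if $S\subseteq\FF_s^{Nm}$ lies on a hypersurface of degree $O(es)$. In that case $1/s=O(e)$, whence $s\to\infty$ and $m<M$.

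Choose $m$ largest such that $I_m$ is good, and put $\Phi=\Phi_{I_m}$. In the coordinates of $\FF_s^{Nm}$, it becomes an absolutely irreducible polynomial $F_1$ of degree $d_1=O(es)$. Its conjugates over $\FF_s$ also vanish on $S$, so after scaling $F_1$ has coefficients in $\FF_s$. It has at least $|S|\geq\gamma es^{Nm}$ zeros. Hence $F_1$ is admissible over $\FF_s$.

If $d_1\to\infty$, apply Proposition \ref{Prop_Subgroup} to $F_1$. We get $s=s_1^{m_1}$ with $2\leq m_1<M$, and a hypersurface of degree $O(d_1s_1/s)=O(es_1)$ in $\FF_{s_1}^{Nmm_1}$ that contains $S$. This contradicts the choice of $m$. So $d_1$ is bounded. Polynomials of bounded degree are small, and both properties follow from Lemma \ref{Lm_Dichotomy}(2).
\end{proof}

\section{Small weight codewords of $\boldsymbol{\mc_{n-1}(n,q)}$}\label{Sec_Main}

It remains to see that $\Phi$ is linear in each block when $F$ is Frobenius nonclassical. Call an irreducible hypersurface in a product of affine or projective spaces \emph{multilinear} if its equation has degree at most $1$ in the coordinates of each factor. A \emph{slice} of a hypersurface is obtained by fixing the coordinates of some factors. It is \emph{smooth} at a point if its equation has non-zero differential there.

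\begin{lm}\label{Lm_Rulings}
Let $V$ and $V'$ be products of projective spaces over an algebraically closed field, and let $\Sigma\subseteq V\times V'$ be an irreducible hypersurface. Suppose that at a general point of $\Sigma$ the slices in $V$ and in $V'$ are smooth, and that their components $\Lambda\subseteq V$ and $\Lambda'\subseteq V'$ through the point are multilinear. Then $\Lambda\times\Lambda'\subseteq\Sigma$ for a general point, or $\Sigma$ is multilinear.
\end{lm}
\begin{proof}
Assume that the first alternative fails. Let $U\subseteq\Sigma$ be a dense open set on which the hypotheses hold, $\Lambda\times\Lambda'\not\subseteq\Sigma$, and the equations of $\Lambda$ and $\Lambda'$ define morphisms $\lambda$ and $\lambda'$ to projective spaces of forms. Over a point of $V$, the map $\lambda'$ takes finitely many values. So it generates a finite extension of the function field of $V$. Let $Y\to V$ be the normalisation of $V$ in this extension. After shrinking $U$, we have a morphism $U\to Y$, and $\lambda'$ is constant on its fibres.

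Choose $(a,b)\in U$ such that every component of the slice $\Sigma_a\subseteq V'$ meets $U$. The map $\lambda$ is not constant on $(\{a\}\times\Lambda')\cap U$, since $\Lambda\times\Lambda'\not\subseteq\Sigma$. So there is a smooth complete irreducible curve $\Gamma$, with a morphism to $\{a\}\times\Lambda'$ whose image meets $U$, on which $\lambda$ is not constant. Extend $\lambda$ to all of $\Gamma$ and put
\[
\Omega:=\{(v,t)\in V\times\Gamma:\lambda(t)\text{ vanishes at }v\}.
\]
This divisor is reduced and irreducible, because its general fibre over $\Gamma$ is, and no fibre is all of $V$. It contains $\{a\}\times\Gamma$, it dominates $V$, and it maps to $\Sigma$ with image meeting $U$.

\claim1{$\Omega$ is normal.}

By Serre's criterion, it suffices to exclude a component $Z$ of the singular locus of codimension $2$ in $V\times\Gamma$. In a chart $\Aff^l\times\Gamma_0$ meeting $Z$, the equation of $\Omega$ has degree at most $1$ in each coordinate $y$ of $\Aff^l$. Write it as $Ay+B$. If $A=0$, then $\Omega$, and hence $Z$, is invariant under translation in $y$. If $A\neq0$, then $A$ vanishes on $Z$, being a partial derivative, and so does $B$. The set $A=B=0$ has codimension at least $2$, since $\Omega$ is irreducible. So $Z$ is one of its components, and is again invariant under translation in $y$. As this holds for all $y$, the codimension of $Z$ is at most $1$, a contradiction.

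\medskip
Since $\Omega$ is normal and $Y\to V$ is finite, the rational map $\Omega\dashrightarrow Y$ over $V$ is a morphism. It is surjective, as $\Omega$ is complete and dominates $V$. The fibre of $Y$ over $a$ is therefore the image of the connected set $\{a\}\times\Gamma$, so it is a single point. Hence $\Lambda'$ is the only component of $\Sigma_a$, and it has multiplicity one by smoothness. Thus the equation of $\Sigma$ has degree at most $1$ in each factor of $V'$. By symmetry, the same holds for $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_FNC}]
Suppose that the theorem fails for some $n$ and $M$. Then there is a sequence of counterexamples $F$, forms in $N=n+1$ variables, of degree $d=o(\Delta_{M,q})$. By Lemma \ref{Lm_Count}, $F$ is admissible. Take $s$, $m$ and $\Phi$ from Theorem \ref{Thm_Subfield}, and keep the notation of Section \ref{Sec_Many}.

Let $\mathbf k\subseteq\mathbf K$ be the ultraproducts of $\Bbbk$ and of the algebraic closure of $\mk$. They are algebraically closed fields. Raising to the power $s$ is an automorphism $\sigma$ of $\mathbf K$ that preserves $\mathbf k$, and the fixed field of $\sigma^m$ lies in $\mathbf k$. The polynomial $\Phi$ defines an irreducible hypersurface $\Sigma\subseteq(\Aff^N)^m$ over $\mathbf k$. Theorem \ref{Thm_Subfield} says that
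\[
P_0:=(x,\sigma x,\dots,\sigma^{m-1}x)\in\Sigma(\mathbf K)
\]
is a generic point of $\Sigma$ over $\mathbf k$.

Consider the semilinear map
\[
\tau:(X_0,\dots,X_{m-1})\mapsto(\sigma X_{m-1},\sigma X_0,\dots,\sigma X_{m-2}).
\]
It fixes $\iota_{I_m}(S)$ pointwise, so it preserves $\Sigma$ by Theorem \ref{Thm_Subfield}(2). In particular, $\Phi$ has a non-zero partial derivative in every block. The points $P_j:=\tau^jP_0$ are generic, and $P_m=\sigma^mP_0$. Since $P_1=(x^q,\sigma x,\dots,\sigma^{m-1}x)$, the points $P_j$ and $P_{j+1}$ differ only in block $j$, for $0\leq j<m$.

For a generic point $P$ and a non-empty set $I\subseteq\{0,\dots,m-1\}$, fix the blocks outside $I$ at their values in $P$. The resulting slice is smooth at $P$. Let $\Lambda_I(P)\subseteq(\Aff^N)^I$ be its component through $P$, and call $I$ \emph{flat} if $\Lambda_I(P)$ is multilinear. This does not depend on the generic point $P$.

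\claim1{$\Lambda_{\{j\}}(P_j)$ is a hyperplane containing block $j$ of $P_{j+1}$.}

The tangent hyperplane of $C$ at $x$ has equation $B=\sum_i\partial_iF(x)(X_i-x_i)/\partial_NF(x)$, with moderate coefficients. As $F$ is Frobenius nonclassical, $B(x^q)=0$. By Lemma \ref{Lm_Powers}(1), $B\in\mk^r[X]$ with $r\to\infty$, and we may take $r\leq s$. By Lemma \ref{Lm_Powers}(2), $B$ divides $\Phi(X,x^s,\dots,x^{s^{m-1}})$. This is the claim for $j=0$. Applying $\tau^j$ gives the general case.

\claim2{$\Sigma$ is multilinear.}

By Claim 1, singletons are flat. Choose a partition of $\{0,\dots,m-1\}$ into as few flat sets as possible, and let $I$ and $I'$ be two different parts. Given a generic point $P$, work over the algebraic closure of the field generated over $\mathbf k$ by its blocks outside $I\cup I'$. By counting transcendence degrees, the remaining blocks form a generic point of $\Lambda_{I\cup I'}(P)$. Apply Lemma \ref{Lm_Rulings} to the closure of this hypersurface. Since $I\cup I'$ is not flat, we obtain
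\begin{equation}\label{Eq_Product}
\Lambda_I(P)\times\Lambda_{I'}(P)\subseteq\Lambda_{I\cup I'}(P).
\end{equation}

Fix a part $I$. We show that $\Lambda_I(P_{j+1})=\Lambda_I(P_j)$ for $0\leq j<m$. Let $I'$ be the part containing $j$. By Claim 1, $P_j$ and $P_{j+1}$ lie on a linear space in $\Sigma$ along which only block $j$ varies. So the blocks of $P_{j+1}$ in $I'$ form a point of $\Lambda_{I'}(P_j)$. If $I'=I$, we are done. Otherwise \eqref{Eq_Product} shows that $\Lambda_I(P_j)$ is contained in the $I$-slice at $P_{j+1}$. It passes through that point, so it equals $\Lambda_I(P_{j+1})$.

It follows that $\Lambda_I(P_0)=\Lambda_I(P_m)=\sigma^m\Lambda_I(P_0)$. Scale the equation of $\Lambda_I(P_0)$ so that one coefficient is $1$. Then all its coefficients are fixed by $\sigma^m$, and lie in $\mathbf k$. This equation vanishes at the generic point $P_0$, so it is a multiple of $\Phi$. The claim follows.

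\medskip
As $F$ is homogeneous, $S$ is invariant under a generator $\omega$ of $\FF_q^*$. So $\Phi(\omega X_0,\omega^sX_1,\dots)$ is a scalar multiple of $\Phi$. A monomial involving the set $A$ of blocks is multiplied by $\omega$ to the power $\sum_{i\in A}s^i$, and these sums are distinct modulo $q-1$. Hence all monomials of $\Phi$ involve the same blocks, namely all of them.

Thus $T=\Phi(x,x^s,\dots,x^{s^{m-1}})$ has the shape of a Hermitian form of index $m<M$. It maps $\FF_q^N$ into $\FF_s$ and has degree less than $q$, so its coefficients lie in $\FF_q$. It is divisible by $F$. It is not divisible by $F^2$, because some partial derivative of $\Phi$ in block $0$ is non-zero at $P_0$. So $F$ defines a Hermitian component of index less than $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
Take $\varepsilon$ smaller than $1/(6^NN!)$ and than half the constant of Theorem \ref{Thm_FNC}. Proposition \ref{Prop_Locator} applies, and gives $D\leq2\wt(c)/q^{n-1}\leq2\varepsilon\Delta_{M,q}$. By Theorem \ref{Thm_FNC}, each $F_j$ defines a Hermitian component $C_j$ of index less than $M$. If $\wt(c)\leq q^n/(3p)$, then $(p+1)D\leq q$, and the second part follows from Proposition \ref{Prop_Locator}(4) and Lemma \ref{Lm_Converse}.
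\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Prime}]
By Theorem \ref{Thm_Main} with $n=M=2$, the support of $c$ is covered by a set $\mathcal L=\{\ell_1,\dots,\ell_D\}$ of lines with $D\leq2\wt(c)/p<p$. We show by induction on $D<p$ that every codeword supported on $D$ lines has the stated form. The case $D=0$ is trivial.

Let $\ell_D=x_3$, and let $G$ be the polynomial of $c$. The function $G\ell_1\cdots\ell_{D-1}$ on $\FF_p^3$ vanishes where $x_3\neq0$. Its reduced polynomial is therefore $(1-x_3^{p-1})R(x_1,x_2)$ with $\deg R\leq D-1$. Comparing the effect of scalars shows that $R$ is a form of degree $D-1$. It vanishes at each point $P$ where $\ell_D$ meets another line of $\mathcal L$. Away from these points, $c$ agrees on $\ell_D$ with the rational function $R/(\ell_1\cdots\ell_{D-1})$, whose pole at $P$ has order at most $m_P-2$. By partial fractions, this function equals
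\[
\alpha+\sum_{P\in\ell_D,\ m_P\geq3}R_P/\lambda_P^{m_P-2},
\]
where $\alpha\in\FF_p$, the linear form $\lambda_P(x_1,x_2)$ vanishes at $P$, and $R_P$ is a form of degree $m_P-2$.

The product of $R_P$ and the $p+1-m_P$ lines through $P$ outside $\mathcal L$ has degree $p-1$, so it is a codeword. It is supported on $\mathcal L$, and on $\ell_D\setminus\{P\}$ it is a non-zero constant times $R_P/\lambda_P^{m_P-2}$. Subtracting $\alpha f_{\ell_D}$ and suitable multiples of these codewords from $c$ leaves a codeword supported on $\mathcal L\setminus\{\ell_D\}$. Apply the induction hypothesis, and absorb the factor $\ell_D$ into $R_P$ wherever it occurs.
\end{proof}

\section{Minimal codewords}\label{Sec_Minimal}

A non-zero codeword $c$ is \emph{minimal} if its scalar multiples are the only codewords with support in $\supp(c)$. A sufficient condition in terms of a graph was given in \cite{BD} for combinations of few hyperplanes, together with an obstruction coming from linear equations at the holes. Such equations decide minimality throughout the range of Theorem \ref{Thm_Main}(2).

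\begin{thm}
Let $c=\sum_{j=1}^t\alpha_jf_{C_j}$ be as in Theorem \ref{Thm_Main}(2), where $C_1,\dots,C_t$ are the components of $E_c=0$. Every codeword with support in $\supp(c)$ is a linear combination of $f_{C_1},\dots,f_{C_t}$ in exactly one way. Consequently, $c$ is minimal if and only if the matrix $\big(f_{C_j}(P)\big)$, with one row for each hole $P$ of $c$, has rank $t-1$ over $\FF_p$.
\end{thm}
\begin{proof}
Let $c'\neq0$ have its support in $\supp(c)$. By Proposition \ref{Prop_Locator}(1), $E_{c'}$ divides $E_c$. By Proposition \ref{Prop_Locator}(4), $c'$ is then a combination of the $f_{C_j}$. If $C_j$ has degree $d_j$, its affine cone has at least $d_j(q-2d_j)q^{n-1}$ smooth rational points by Lemma \ref{Lm_Count}. At most $d_jDq^{n-1}$ of them lie on another component. As $D\leq q/6$, there is a point at which $f_{C_j}$ is $1$ and all the other $f_{C_i}$ are $0$. So the $f_{C_j}$ are independent, and the codewords with support in $\supp(c)$ correspond bijectively to the kernel of the matrix.
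\end{proof}

\section{Open Problems}

Three questions are left open by our methods.

\begin{open}
Can the Hermitian components in Theorem \ref{Thm_Main}(2) be replaced by characteristic functions of entire generalised Hermitian varieties, of total degree $O(D)$? For $M\leq3$ there is no difference.
\end{open}

\begin{open}
Is there an absolute constant $\varepsilon>0$ such that the support of every codeword of weight at most $\varepsilon q^n$ is covered by Hermitian components of total degree at most $2\wt(c)/q^{n-1}$? Our constant depends on $n$ and on a bound for $h$, and it is not explicit.
\end{open}

\begin{open}
Theorem \ref{Thm_AD} has an analogue for the codes of $j$-spaces and $k$-spaces \cite{AD}. Which codewords of those codes take the place of the Hermitian components?
\end{open}

\end{document}
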